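\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\G}{\mathbb G}
\newcommand{\OO}{\mathcal O}
\newcommand{\EE}{\mathscr E}
\newcommand{\BB}{\mathscr B}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fg}{\mathfrak g}
\newcommand{\too}{\longrightarrow}
\newcommand{\lp}[1]{{}_\ell{#1}}
\newcommand{\form}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GSp}{GSp}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\KSp}{KSp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
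\DeclareMathOperator{\Gal}{Gal}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{setup}[theorem]{Setup}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{fact}[theorem]{Fact}

\title{The Brauer groups of compactified Siegel modular varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14F22, 14G35, 11F75, 19F27}
\keywords{Brauer groups, moduli of abelian varieties, level structures, algebraic $K$-theory, zeta values}

\begin{document}

\begin{abstract}
We determine the Brauer group of a smooth compactification of the moduli space of principally polarized complex abelian varieties of dimension $g\ge5$ with full level $N$ structure, for $N>1$ prime to $6$. It is independent of $g$ and has order $|\SL_2(\Z/N)|/24$. For Hilbert--Siegel varieties of genus $g\ge12$ over a totally real field $F$, at neat level $\fn$ prime to $6\,\mathrm{disc}(F)$, the order is $|\zeta_F(-1)|\cdot|\SL_2(\OO_F/\fn)|$ up to a power of $2$. The classes come from algebraic $K$-theory. As an application, the Hodge number $h^{0,2}$ of the Siegel variety of prime level $p$ jumps at every prime $\ell\ge5$ dividing $p^2-1$, although these are primes of good reduction.
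\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Antieau and Meier \cite{AM} proved that the moduli stack of elliptic curves has trivial Brauer group over $\Z$ and over $\C$. Level structure changes this. Achenjang, Bhamidipati, Jha, Ji and Lopez \cite{ABJJL} computed the Brauer group of $\mathscr Y_0(2)$, found a nonzero class over algebraically closed fields, and asked where such classes on stacky curves come from; see also \cite{Ach}. In higher dimension, Di Lorenzo and Pirisi \cite{DLP} computed the Brauer group of the moduli stack of abelian threefolds. Bartling and Ito \cite{BI} proved that the Brauer group of the moduli stack of stable curves of genus $g\geq 2$ vanishes. Both results concern moduli without level structure.

This paper treats abelian varieties of all large dimensions with full level structure. Let $Y_g(N)$ be the connected complex moduli space of principally polarized abelian varieties of dimension $g$ with full level $N\ge3$ structure, and let $X_g(N)$ be a smooth projective compactification. The group $\Br(X_g(N))$ does not depend on the compactification. Write
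\[s(N)=|\SL_2(\Z/N)|=N^3\prod_{p\mid N}(1-p^{-2}).\]

\begin{theorem}\label{main}
Let $g\ge5$ and $N\ge3$.
\begin{enumerate}
\item\label{main1} If $N$ is prime to $6$, then
\[\Br(X_g(N))\cong\ker\Big(\bigoplus_{p^k\|N}\Z/s(p^k)\xrightarrow{\ \mathrm{sum}\ }\Z/24\Big).\]
In particular, $\Br(X_g(N))$ has order $s(N)/24$, and it is cyclic if $N$ is a prime power.
\item\label{main2} For every $N$, we have $\Br(X_g(N))[\frac16]\cong\bigoplus_{p^k\|N}(\Z/s(p^k))[\frac16]$.
\end{enumerate}
\end{theorem}

At levels $5,7,11,13$, for instance, the Brauer group is cyclic of order $5,14,55,91$. The factor $1/24=|\zeta(-1)|/2$ is an instance of a general formula. Let $F$ be a totally real field with ring of integers $\OO$. Let $X_g(\fn)$ be a smooth projective compactification of the Hilbert--Siegel variety attached to the principal congruence subgroup $\Gamma_g(\fn)\subset\Sp_{2g}(\OO)$. Call a prime number $\ell$ \emph{admissible} for $\fn$ if either no prime divisor of $\fn$ lies over $\ell$, or $\ell\ge5$ and all prime divisors of $\fn$ over $\ell$ are unramified. We write $\lp A$ for the $\ell$-primary torsion of an abelian group $A$, and $A^\vee$ for its Pontryagin dual.

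\begin{theorem}\label{mainF}
Let $g\ge12$, let $\Gamma_g(\fn)$ be neat, and let $\ell$ be an odd admissible prime. There is an exact sequence
\[0\too\lp{K_2(\OO)}^\vee\too\lp{\Br(X_g(\fn))}\too\bigoplus_{\fq^k\|\fn}D_\fq\too\lp{K_3(\OO)}^\vee\too0,\]
where $D_\fq\cong\Z_\ell/(|\OO/\fq|^2-1)$ if $\fq\nmid\ell$, and $D_\fq\cong\OO/\fq^{3k-2}$ if $\fq\mid\ell$. If $\fn$ is prime to $6\,\mathrm{disc}(F)$, then up to a power of $2$,
\[|\Br(X_g(\fn))|=|\zeta_F(-1)|\cdot|\SL_2(\OO/\fn)|.\]
\end{theorem}

Both theorems are proved in Section~\ref{sec:comp}. The primes dividing these orders need not divide the level, and this has a consequence in positive characteristic.

\begin{corollary}\label{maincor}
Let $g\ge5$, let $p$ be a prime, and let $\ell\ge5$ be a prime dividing $p^2-1$. Let $\mathscr X$ be a smooth projective toroidal model of $X_g(p)$ over $\Z[\zeta_p,1/p]$. Then $H^2(\mathscr X_\C,\mathscr O)=0$, but $H^2(\mathscr X_{\overline\F_\ell},\mathscr O)\ne0$.
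\end{corollary}

\begin{remark}
The Brauer group of the open variety is far larger. For $p\ge5$ and $m=g(2g+1)$, Proposition~\ref{prop:open} shows that $\Br(Y_g(p))$ contains an $\F_p$-vector space of dimension $\binom m2-m$. No nonzero element of this space extends over the boundary.
\end{remark}

\begin{remark}
We do not treat small genus, the inadmissible primes, or the prime $2$ when $F\ne\Q$.
\end{remark}

As in \cite{AM,ABJJL}, we work one prime at a time. We compute a larger Brauer group by a Hochschild--Serre spectral sequence, and then decide which classes extend. Our Galois cover is the tower of all level structures.

The link between that tower and $K$-theory is not new. For $\SL_n$, Charney \cite{Cha} established it away from the level. Calegari and Emerton \cite{CE} proved that completed homology stabilizes and carries a trivial action, and Calegari \cite{Cal} computed it from the map $K(\OO)\to K(\OO\otimes\Z_p)$. He also determined the stable $H_2$, with $\F_p$-coefficients, of the level $p$ subgroup of $\SL_n(\Z)$; see also \cite[Chapter 8]{CV}. Sections~\ref{sec:tower} and~\ref{sec:open} prove the symplectic form of these ideas that we need. The main work of this paper is the passage to the compactification, together with the exact integral computation at primes dividing the level. The steps are as follows.
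\begin{itemize}
\item Express the residues of a Brauer class by pairs of commuting matrices (Section~\ref{sec:br}).
\item Control the cohomology of the tower and of the local groups (Sections~\ref{sec:setup} and~\ref{sec:local}). The number $s(N)$ enters as an index, through Poincar\'e duality for $\SL_2(\Z_p)$.
\item Sort the classes on the open variety into level one classes, congruence classes and classes coming from $K_3$ (Section~\ref{sec:open}).
\item Show that no nonzero congruence class extends, and that every class coming from $K_3$ can be corrected so that it does (Section~\ref{sec:extend}).
\item Evaluate the result (Section~\ref{sec:comp}) and find the Galois action (Section~\ref{sec:other}).
\end{itemize}

\section{The Brauer group}\label{sec:br}

\begin{notation}
Throughout, $F$ is totally real with ring of integers $\OO$. Put $g_0=5$ if $F=\Q$ and $g_0=12$ otherwise. Let $G_g=\Sp_{2g}$, acting on $\Lambda=\OO^{2g}$ with its form $\form{\,}{\,}$. Let $\Gamma_g(\fn)\subset G_g(\OO)$ and $K_g(\fn)\subset\widehat G_g:=G_g(\widehat\OO)$ be the principal congruence subgroups. Write $\tau_v(t)$ for the transvection $x\mapsto x+t\form vxv$. For an isotropic subspace $W\subset F^{2g}$, let $P_W\subset G_g$ be its pointwise stabilizer. Let $U_W\cong\Sym^2W$ be the commutative group generated by the $\tau_w(t)$ with $w\in W$.

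Fix a prime $\ell$ and put $M=\Q_\ell/\Z_\ell$. Homology and cohomology of profinite groups are continuous. Commuting elements $a,b$ of a group define a map from $\Z^2$, hence a class $\{a,b\}$ in $H_2$. For fixed $a$, this class is additive in $b$, and vice versa.
\end{notation}

Let $g\ge g_0$, and suppose that $\Gamma=\Gamma_g(\fn)$ is neat, as it is when $\fn\subset N\OO$ for an integer $N\ge3$. The associated locally symmetric variety $Y$ is a $K(\Gamma,1)$. Let $X$ be a smooth projective toroidal compactification with normal crossings boundary \cite{AMRT}. For such varieties $\Br=H^2_{\text{\'et}}(-,\G_m)$. Over $\C$ we trivialize Tate twists.

The Kummer sequence identifies $\lp{\Br(Y)}$ with the quotient of $H^2(\Gamma,M)$ by $\Pic(Y)\otimes M$. By Borel's theorem \cite{Bor,Tsh}, $H^2(\Gamma,\Q)$ is spanned by the Chern classes of $[F:\Q]$ automorphic line bundles. Hence $\Br(Y)$ is finite, and
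\begin{equation}\label{eq:kummer}
\lp{\Br(Y)}=H^2(\Gamma,M)/(\text{maximal divisible subgroup}).
\end{equation}
Call $\alpha\in H^2(\Gamma,M)$ \emph{unramified} if its residues along the boundary divisors vanish. Classes from $\Pic(Y)\otimes M$ are unramified, because line bundles extend to $X$. By purity, $\lp{\Br(X)}$ is the image of the unramified classes in \eqref{eq:kummer}. The following criterion is in the spirit of Bogomolov's description of unramified classes for finite groups \cite{Bog}.

\begin{lemma}\label{lem:criterion}
Let $\alpha\in H^2(\Gamma,M)$.
\begin{enumerate}
\item\label{crit1} Suppose that $\alpha\{\tau_w(t),\gamma\}=0$ for all nonzero $w\in\Lambda$, all $t\in\fn$ and all $\gamma\in\Gamma$ fixing $w$. Then $\alpha$ is unramified.
\item\label{crit2} If $\alpha$ is unramified, then $\alpha\{\tau_v(t),\tau_w(t')\}=0$ for all orthogonal $v,w\in\Lambda$ and all $t,t'\in\fn$.
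\end{enumerate}
\end{lemma}

\begin{proof}
(1) The value of a residue on a loop in the open part of a boundary divisor is the value of $\alpha$ on the torus lying over that loop. This is $\alpha\{u,\gamma\}$, where $u$ is the meridian and $\gamma$ commutes with $u$. By the construction of $X$, the element $u$ is a totally positive definite element of $\Gamma\cap U_W$ for some $W$. So $\gamma$ preserves $W$ and acts on it with finite order. By neatness, $\gamma$ fixes $W$ pointwise. The group $\Gamma\cap U_W$ is $\fn$ times the module of symmetric tensors in $(\Lambda\cap W)^{\otimes2}$. It is therefore generated by the $\tau_w(t)$ with $w\in\Lambda\cap W$ and $t\in\fn$, and $\alpha\{u,\gamma\}=0$ by additivity.

(2) By the Gysin sequence, $\alpha$ comes from $H^2(X,M)$. Choose a Lagrangian $W$ containing $v$ and $w$. The compact torus in $Y$ with fundamental group $\Gamma\cap U_W$ can be moved into a polydisc around a zero-dimensional boundary stratum of $X$. Hence $\alpha$ vanishes on it.
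\end{proof}

\section{Setup}\label{sec:setup}

\subsection{The tower of all levels}\label{sec:tower}

For an algebraic subgroup $H\subset G_g$ over $F$, put
\[\EE^b(H)=\varinjlim_N H^b(H(F)\cap\Gamma_g(N),M),\qquad \EE_g=\EE^2(G_g).\]
These groups are functorial for inclusions and for conjugation by $G_g(F)$. The congruence subgroup property \cite{BMS} gives $\EE^1(G_g)=0$ for $g\ge2$.

\begin{lemma}\label{lem:unip}
Let $W$ be isotropic of dimension $r$. The projection $P_W\to\Sp(W^\perp/W)\cong G_{g-r}$, and hence any algebraic section of it, induces isomorphisms on all $\EE^b$.
\end{lemma}

\begin{proof}
Let $U$ be the kernel, which is unipotent. The groups $U(F)\cap\Gamma_g(N)$ are finitely generated and nilpotent, and are cofinal among the finite index subgroups of any one of them. Their cohomology groups of positive degree with finite coefficients are thus finite, and die on passing to a deeper level. Apply the Hochschild--Serre spectral sequence and take the limit.
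\end{proof}

\begin{fact}\label{fact:complex}
Let $\Delta$ be the complex whose $a$-cells are the $(a+1)$-tuples of pairwise orthogonal vectors that form a basis of a summand of $\Lambda$. For $F=\Q$, take tuples up to order and signs. For $N\ge3$, the quotient $\Delta/\Gamma_g(N)$ is the analogous complex over $\OO/N$. If $g\ge g_0$, the reduced homology of both complexes vanishes in degrees at most $3$. For $F=\Q$ it vanishes in degrees at most $g-2$ by \cite{vdKL,Put}. For general $F$ see \cite[Section 7]{MvdK}.
\end{fact}

\begin{proposition}[\textit{cf.} \cite{CE}]\label{prop:tower}
For $g\ge g_0$, the group $G_g(F)$ acts trivially on $\EE_g$, and restriction $\EE_{g+1}\to\EE_g$ is an isomorphism.
\end{proposition}

\begin{proof}
Take the limit over $N$ of the spectral sequences
\[E_1^{a,b}=\prod_{\sigma}H^b(\Gamma_g(N)_\sigma,M)\Longrightarrow H^{a+b}_{\Gamma_g(N)}(\Delta,M),\]
where $\sigma$ runs over the finitely many orbits of $a$-cells. The stabilizer of $\sigma$ is $P_W(F)\cap\Gamma_g(N)$, where $W$ is the span of $\sigma$. By Fact~\ref{fact:complex}, the abutment in degree $2$ is $\EE_g$, and $E_2^{a,0}=0$ for $1\le a\le3$. By Lemma~\ref{lem:unip} and the congruence subgroup property, $E_1^{a,1}=0$ for $a\le2$. Thus
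\begin{equation}\label{eq:equalizer}
\EE_g=\ker(E_1^{0,2}\too E_1^{1,2}).
\end{equation}
For a line $L$, let $Z_L$ be the kernel of $\EE_g\to\EE^2(P_L)$. By \eqref{eq:equalizer}, we have $\bigcap_LZ_L=0$.

If $\Pi$ is a hyperbolic plane containing $L$, then Lemma~\ref{lem:unip} shows that $Z_L$ is also the kernel of restriction to $\Sp(\Pi^\perp)$. So non-orthogonal lines have the same kernel. Any two lines are both non-orthogonal to some third line, so all the $Z_L$ are equal, and hence zero. The group $\Sp(\Pi)$ centralizes $\Sp(\Pi^\perp)$, so it acts trivially on $\EE_g$. These groups generate $G_g(F)$.

This proves the first claim and, applied in genus $g+1$, the injectivity of $\EE_{g+1}\to\EE_g$. Now let $y\in\EE_g$. Being invariant, $y$ defines a class $y_L\in\EE^2(P_L)$ for every line $L\subset F^{2g+2}$, compatibly with conjugation. If $L$ and $L'$ span an isotropic plane $W$, then $y_L$ and $y_{L'}$ restrict to the same class in $\EE^2(P_W)\cong\EE_{g-1}$, namely the restriction of $y$. By \eqref{eq:equalizer} in genus $g+1$, the family $(y_L)$ comes from $\EE_{g+1}$.
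\end{proof}

\subsection{Stability and $K$-theory}

We use the following known results. Write $G_\infty=\bigcup G_g$ and $\KSp_i(R)=\pi_iBG_\infty(R)^+$.

\begin{fact}[{\cite[Theorem A]{SW}}]\label{fact:stab}
For $g\ge g_0$, the map $H_i(G_g(\OO),\Z)\to H_i(G_{g+1}(\OO),\Z)$ is bijective for $i=2$ and surjective for $i=3$. In each degree, the homology of $G_g(R)$ stabilizes for $R=\OO$, and does so uniformly for all local rings $R$.
\end{fact}

\begin{fact}[{\cite{Kar,CDH}}]\label{fact:KSp}
Let $R$ be $\OO$ or a finite local ring of odd order. After inverting $2$, the group $\KSp_i(R)$ is the direct sum of the part of $K_i(R)$ fixed by duality and a Witt group. For $i=2,3$ this Witt group vanishes, except that it is $\Z[\frac12]^{[F:\Q]}$ for $R=\OO$ and $i=2$. Duality acts trivially on $K_2(\OO)[\frac12]$ and $K_3(\OO)[\frac12]$. Since $BG_\infty(R)^+$ is a simply connected infinite loop space, $\KSp_i(R)[\frac12]=H_i(G_\infty(R),\Z[\frac12])$ for $i=2,3$. Finally, $H_2(G_\infty(\Z),\Z)=\Z$.
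\end{fact}

\begin{fact}[{\cite[Chapter VI]{Wei}, \cite{DS}, \cite{Wil}}]\label{fact:K}
Let $\ell$ be odd.
\begin{enumerate}
\item\label{K1} The group $K_3(\OO)\otimes\Z_\ell$ is cyclic, isomorphic to $H^0(F,M(2))$. It injects into $K_3(\OO/\fq)\otimes\Z_\ell$ for every prime $\fq\nmid\ell$.
\item\label{K2} The numbers $|K_2(\OO)|/|K_3(\OO)|$ and $\zeta_F(-1)$ have the same $\ell$-adic valuation.
\item\label{K3} If $A=W(\F_{p^f})$ with $p\ge5$, then $K_2(A/p^m)=0$ and $\varprojlim_mK_3(A/p^m)\otimes\Z_p\cong\Z_p^f$. Moreover $K_3(\F_{p^f})$ has order prime to $p$.
\end{enumerate}
\end{fact}

\section{Cohomology of the local groups}\label{sec:local}

\subsection{Residue characteristic different from $\ell$}

\begin{fact}\label{fact:finite}
Let $\fq\nmid\ell$ have residue field $\F_q$, and let $g\ge1$. Then $H^2(G_g(\OO_\fq),M)=0$, and
\[H^3(G_g(\OO_\fq),M)=H^4(G_g(\F_q),\Z_\ell)\cong\Z_\ell/(q^2-1).\]
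A generator is the $\ell$-adic Chern class $c_2$ of the standard representation, in the sense of \cite{Gro}. Indeed, the kernel of reduction has order prime to $\ell$. After $\ell$-completion there is a fibration $G_g(\C)\to BG_g(\F_q)\to BG_g(\C)$, in which the generator of $H^3$ of the fibre transgresses to $\pm(q^2-1)c_2$; see \cite[Chapter 12]{Fri}.
\end{fact}

\subsection{Residue characteristic $\ell$: degree two}

\begin{setup}
For the rest of this section, $\ell=p\ge5$. Let $A$ be a finite product of rings $W(\F_{p^f})$, and let $\nu\in pA$ be a non-zerodivisor. Put $V=A^{2g}$ and $K_g(\nu)=\ker(G_g(A)\to G_g(A/\nu))$. Identify $\fg=\mathfrak{sp}(V)$ with $\Sym^2_AV$ by letting $v^2$ act as $\form v{\cdot\,}v$. Then
\begin{equation}\label{eq:bracket}
[v^2,w^2]=2\form vw\,vw.
\end{equation}
Exterior powers and alternating forms are taken over $\Z_p$. Since $\fg$ is perfect, the lower central series of $K_g(\nu)$ is $K_g(\nu^j)$, with successive quotients $\fg/\nu$.

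The group $K=K_g(\nu)$ is uniform. By Lazard \cite{Laz}, we have $H^*(K,\F_p)=\bigwedge^*(\fg/p)^\vee$, and every open subgroup of $G_g(A)$ has $\Q_p$-cohomology $H^*(\fg\otimes\Q_p)$.
\end{setup}

\begin{lemma}\label{lem:H2}
The map $H_2(K,\Z_p)\to H_2(K^{\mathrm{ab}},\Z_p)=\bigwedge^2(\fg/\nu)$ is injective, and its image is the kernel of the bracket. Dually,
\begin{equation}\label{eq:C}
H^2(K,M)=\frac{\{\text{alternating $M$-valued forms on }\fg/\nu\}}{\{\xi\circ[\ ,\ ]:\xi\in\Hom(\fg/\nu,M)\}}.
\end{equation}
\end{lemma}

\begin{proof}
The image is given by the five-term exact sequence for $[K,K]\subset K$. For injectivity, the K\"unneth formula reduces us to $A$ local and $\nu=p^k$. Let $m$ be the $\Z_p$-rank of $\fg$. The image is free over $\Z/p^k$ of rank $\binom m2-m$. By Lazard's theorem and universal coefficients, $H_2(K,\Z_p)$ is generated by $\binom m2-m$ elements. So it suffices to show that it is killed by $p^k$.

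We use the Bockstein spectral sequence, as in \cite{BP}. Its first page is generated in degree one. The function $\lambda=p^{-k}\log\colon K\to\fg$ satisfies
\[\lambda(xy)\equiv\lambda(x)+\lambda(y)+\tfrac12p^k[\lambda(x),\lambda(y)]\pmod{p^{k+1}}.\]
Hence the first $k-1$ differentials vanish, and the $k$-th is the Chevalley--Eilenberg differential up to a unit. In degree $2$, the next page is $H^2(\fg/p,\F_p)$. This vanishes: over $\overline\F_p$, the algebra $\fg/p$ becomes a product of copies of $\mathfrak{sp}_{2g}$, which is perfect and has no nontrivial central extension when $p\ge5$ \cite{vdK}. So $p^k$ kills $H_2(K,\Z_p)$.
\end{proof}

\begin{lemma}\label{lem:span}
The kernel of the bracket $\bigwedge^2(\fg/p)\to\fg/p$ is spanned by the elements $tv^2\wedge t'w^2$, where $t,t'\in A/p$ and $w=\form vab-\form vba$, with $v,a,b\in V/p$.
\end{lemma}

\begin{proof}
These elements lie in the kernel because $\form vw=0$. Let $\phi$ be an alternating $\F_p$-bilinear form that vanishes on them. We must show that $\phi$ factors through the bracket.

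The expression $\phi(tv^2,t'w^2)$ is a polynomial in the $\F_p$-coordinates of $t,t',v,a,b$, of degree at most $4<p$ in each. It therefore vanishes identically, and we may extend scalars to $\overline\F_p$. Then $\fg/p$ becomes a product of copies of $\mathfrak{sp}_{2g}$. Taking for $t,t'$ two distinct primitive idempotents shows that distinct factors are orthogonal under $\phi$. On a single factor, the biquadratic polynomial $\phi(v^2,w^2)$ vanishes on the irreducible quadric $\form vw=0$. So it equals $\form vw\beta(v,w)$ with $\beta$ bilinear, and $\beta$ is symmetric because $\phi$ is alternating. Now use \eqref{eq:bracket}.
\end{proof}

\subsection{Residue characteristic $\ell$: degree three}

Now let $A=W(\F_q)$ with $q=p^f$. Call a class in $H^3(-,\Q_p)$ \emph{integral} if it comes from $H^3(-,\Z_p)$. We use the cocycle underlying Karoubi's $p$-adic regulator \cite{Ham}. For $x_0,\dots,x_3\in K_g(p)$, put
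\[c(x_0,\dots,x_3)=\int_{\Delta^3}\tr\big((\gamma^{-1}d\gamma)^3\big),\qquad\gamma=\sum t_ix_i.\]
Here the $t_i$ are barycentric coordinates on the standard simplex, $\gamma^{-1}$ is expanded as a geometric series, and we integrate term by term.

Suppose that $x_i=1+p^kT_i$. The $j$-th term of the integrand is $p^{k(j+3)}$ times an integral polynomial of degree at most $j$. Integration introduces a denominator dividing $(j+3)!$. Since $p\ge5$, the series converges, $c\in p^{3k}A$, and
\begin{equation}\label{eq:leading}
p^{-3k}c\equiv\tfrac12\theta(T_1-T_0,T_2-T_0,T_3-T_0)\pmod p,\qquad\theta(x,y,z)=\tr(x[y,z]).
\end{equation}
The integrand is closed and left invariant, so $c$ is a continuous homogeneous cocycle by Stokes' formula. It is invariant under conjugation by $\GSp_{2g}(A)$, and compatible with stabilization. For $a\in A[1/p]$, let $c_a\in H^3(K_g(p),\Q_p)$ be the class of $\Tr_{A/\Z_p}(ac)$.

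\begin{lemma}\label{lem:integral}
Let $g,k\ge1$. The map $a\mapsto c_a$ is an isomorphism from $A[1/p]$ to $H^3(K_g(p^k),\Q_p)$. The class $c_a$ is integral on $K_g(p^k)$ if and only if $a\in p^{-3k}A$. If $a_1,\dots,a_f$ is a $\Z_p$-basis of $p^{-3k}A$, then $c_{a_1}\cdots c_{a_f}$ generates $H^{3f}(K_1(p^k),\Z_p)\cong\Z_p$.
\end{lemma}

\begin{proof}
The $c_{a_i}$ are integral in every genus. By \eqref{eq:leading}, their reductions in $\bigwedge^3\mathfrak{sl}_2(\F_q)^\vee$ are unit multiples of $\Tr(b_i\theta)$, where $(b_i)$ is a basis of $\F_q$. Over $\overline\F_p$, the product of these forms is $\det(\sigma b_i)\prod_\sigma\theta^\sigma$, with $\sigma$ running over the embeddings of $\F_q$. This is nonzero, which proves the last statement.

In particular the $c_{a_i}$ are linearly independent. They form a basis because $H^3(\fg\otimes\Q_p)$ has dimension $f$. If $\sum r_ic_{a_i}$ is integral, restrict it to genus one and multiply by all the $c_{a_j}$ with $j\ne i$. This shows $r_i\in\Z_p$.
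\end{proof}

\begin{proposition}\label{prop:H3}
For $n$ large, $H^2(G_n(A),M)=0$ and $H^3(G_n(A),M)=A[1/p]/p^{-2}A$. For every $1\le g\le n$, the kernel of restriction to $H^3(K_g(p^k),M)$ is
\[p^{-3k}A/p^{-2}A\cong A/p^{3k-2}.\]
\end{proposition}

\begin{proof}
By Facts~\ref{fact:stab}, \ref{fact:KSp} and~\ref{fact:K}\eqref{K3}, we have $H_2(G_n(A),\Z_p)=0$, the module $H_3(G_n(A),\Z_p)$ is free of finite rank, and $H^4(G_n(\F_q),\Z_p)=0$. So $H^3(G_n(A),M)=A[1/p]/I$, where $I\subset p^{-3}A$ is the lattice of those $a$ for which $c_a$ extends to an integral class on $G_n(A)$. By Lemma~\ref{lem:integral}, it remains to show that $I=p^{-2}A$.

For $a\in p^{-3}A$, the cocycle $\Tr(ac)$ defines a $G_n(\F_q)$-invariant class $y\in H^3(K_n(p),\Z_p)$. Consider the Hochschild--Serre spectral sequence of $K_n(p)\subset G_n(A)$. The group $H^2(K_n(p),\Z_p)\cong(\fg/p)^\vee$ is killed by $p$, so $d_2(py)=0$. The targets of $d_3$ and $d_4$ vanish, because $H^1(K_n(p),\Z_p)=0$ and $H^4(G_n(\F_q),\Z_p)=0$. Hence $py$ extends, and $I\supset p^{-2}A$.

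Since $p\ge5$ and $A$ is unramified, $\SL_2(A)$ has no element of order $p$. It is therefore an orientable Poincar\'e duality group at $p$, of dimension $3f$. In top degree, corestriction from $K_1(p)$ is an isomorphism, so restriction to $K_1(p)$ is multiplication by the index $q(q^2-1)$. Apply this to the product of the $c_a$ over a basis of $I$. By Lemma~\ref{lem:integral}, $q$ divides $[p^{-3}A:I]$. So $I=p^{-2}A$.
\end{proof}

\section{The $\ell$-primary torsion in $\Br(Y)$}\label{sec:open}

\begin{setup}
From now on, $g\ge g_0$, the group $\Gamma=\Gamma_g(\fn)$ is neat, and $\ell$ is admissible. Let $A$ be the product of the $\OO_\fq$ over the primes $\fq$ dividing both $\fn$ and $\ell$, and let $\nu$ generate $\fn A$. Put $C_g=H^2(K_g(\nu),M)$, with $C_g=0$ if there are no such primes. We call the elements of $C_g$ \emph{congruence classes}.

For $\fq\mid\fn$ and $n$ large, let $D_\fq\subset H^3(G_n(\OO_\fq),M)$ be the kernel of restriction to the $\fq$-factor of $K_n(\fn)$. By Fact~\ref{fact:finite} and Proposition~\ref{prop:H3}, these are the groups described in Theorem~\ref{mainF}. Put
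\[B=\ker\Big(\bigoplus_{\fq\mid\fn}D_\fq\too H^3(G_\infty(\OO),M)\Big).\]
\end{setup}

\begin{proposition}\label{prop:open}
There is an exact sequence
\[0\too H^2(G_g(\OO),M)\oplus C_g\too H^2(\Gamma,M)\xrightarrow{\ \partial\ }B\too0,\]
compatible with restriction from larger genus. The group $G_g(\OO)$ acts trivially on the quotient $H^2(\Gamma,M)/C_g$.
\end{proposition}

\begin{proof}
The proof does not use neatness, so it applies in every genus at least $g_0$. Consider the spectral sequence $H^a(K_g(\fn),\EE^b(G_g))\Rightarrow H^{a+b}(\Gamma,M)$, and its analogue at level one. Since $\EE^1(G_g)=0$, Proposition~\ref{prop:tower} gives compatible exact sequences
\begin{gather}
0\to H^2(\widehat G_g,M)\to H^2(G_g(\OO),M)\to\EE_g\xrightarrow{d}H^3(\widehat G_g,M)\to H^3(G_g(\OO),M),\label{eq:one}\\
0\to H^2(K_g(\fn),M)\to H^2(\Gamma,M)\to\EE_g\xrightarrow{\mathrm{res}\circ d}H^3(K_g(\fn),M).\label{eq:n}
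\end{gather}
The groups $G_g(\OO_\fq)$ are perfect, so $H^i(\widehat G_g,M)=\bigoplus_\fq H^i(G_g(\OO_\fq),M)$ for $i=2,3$. By \eqref{eq:one}, Proposition~\ref{prop:tower} and Fact~\ref{fact:stab}, the groups $H^2(\widehat G_g,M)$ and $\BB_g:=d(\EE_g)$ are independent of $g\ge g_0$. In particular $H^2(G_g(\OO_\fq),M)=0$ for $\fq\mid\fn$, by Fact~\ref{fact:finite} and Proposition~\ref{prop:H3}. The K\"unneth formula now gives
\[H^2(K_g(\fn),M)=H^2(\widehat G_g,M)\oplus C_g.\]
Let $\partial$ be the composite $H^2(\Gamma,M)\to\EE_g\to\BB_g$. Comparing \eqref{eq:one} with \eqref{eq:n} shows that its kernel is $H^2(G_g(\OO),M)\oplus C_g$. Its image is the group $B_g$ of elements of $\BB_g$ that vanish on $K_g(\fn)$.

For $n$ large, $B_n=B$. Restriction $B_n\to B_g$ is injective because $\BB_n\cong\BB_g$. To see that it is surjective, lift $\kappa\in B_g$ to $(\kappa_\fq)_\fq\in\BB_n$. The components of $\kappa$ away from $\fn$ vanish, so $\kappa'=(\kappa_\fq)_{\fq\mid\fn}$ is also a lift of $\kappa$. Each of its components lies in $D_\fq$, since by Fact~\ref{fact:finite} and Proposition~\ref{prop:H3} this can be tested in genus $g$. Moreover $\kappa'$ vanishes on $G_g(\OO)$, hence on $G_n(\OO)$ by Fact~\ref{fact:stab}. So $\kappa'\in B_n$.

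Finally, let $x\in H^2(\Gamma,M)/C_g$. By \eqref{eq:n}, the cocycle $h\mapsto hx-x$ takes values in the trivial module $H^2(\widehat G_g,M)$. It vanishes because $G_g(\OO)$ is perfect.
\end{proof}

\section{Extending classes over the boundary}\label{sec:extend}

\subsection{Invariant classes extend}

\begin{proposition}\label{prop:invariant}
Every $G_g(\OO)$-invariant class $\alpha\in H^2(\Gamma,M)$ is unramified.
\end{proposition}

\begin{proof}
Fix a nonzero $w\in\Lambda$ and $t_0\in\fn$. Let $P\subset G_g(\OO)$ be the stabilizer of $w$, and let $P(\fn)=P\cap\Gamma$. As $P$ centralizes $\tau_w(t_0)$, the homomorphism $\gamma\mapsto\alpha\{\tau_w(t_0),\gamma\}$ on $P(\fn)$ is invariant under conjugation by $P$. By Lemma~\ref{lem:criterion}\eqref{crit1}, it suffices to prove that $[P,P(\fn)]=P(\fn)$.

Recall that a unimodular symplectic lattice over a Dedekind ring is determined by its rank, and that each of its vectors lies in a unimodular sublattice of rank $2$. So we can write $\Lambda\cap w^\perp=(\Lambda\cap Fw)\oplus\Lambda'$, with $\Lambda'$ standard of rank $2g-2$. The group $P(\fn)$ is the semidirect product of a Heisenberg group and $\Gamma_{g-1}(\fn)$. It is generated by the $\tau_v(t)$ with $v\in\Lambda\cap w^\perp$ and $t\in\fn$. For $\Gamma_{g-1}(\fn)$ this is proved in \cite[Section 12]{BMS}. The Heisenberg group is generated by the elements $\tau_x(t)$ and $\tau_{x+y}(t)\tau_y(-t)$, with $x\in\Lambda\cap Fw$ and $y\in\Lambda'$.

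Given such a $v$, choose two orthogonal free hyperbolic planes in $\Lambda'$, both orthogonal to $v$, and basis vectors $z_1,z_2$, one from each. This is possible since $g\ge4$. The vectors $v,z_1,z_2$ span an isotropic subspace $W$, and in $U_W=\Sym^2W$ we have
\[v^2=(v+z_1)^2+(v+z_2)^2+(z_1+z_2)^2-(v+z_1+z_2)^2-z_1^2-z_2^2.\]
The six vectors on the right have unimodular projections to $\Lambda'$, so they lie in a single $P$-orbit. After multiplying by $t$, the six terms therefore cancel in $P(\fn)/[P,P(\fn)]$.
\end{proof}

\subsection{Congruence classes do not extend}

\begin{proposition}\label{prop:congruence}
No nonzero element of $C_g$ is unramified.
\end{proposition}

\begin{proof}
Represent an unramified element by an alternating form $\phi$ on $\fg/\nu$, as in \eqref{eq:C}, and view $\phi$ as a form on $\fg$. The image of $\tau_v(t)$ in $K_g(\nu)^{\mathrm{ab}}=\fg/\nu$ is $(t/\nu)v^2$. By Lemma~\ref{lem:criterion}\eqref{crit2} and the density of $\fn$ in $\nu A$, we have $\phi(tv^2,t'w^2)=0$ for all $t,t'\in A$ and all orthogonal $v,w\in\Lambda$.

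The pairs $(v,w)$ of Lemma~\ref{lem:span} lift to orthogonal pairs in $\Lambda$, by lifting $v,a,b$. The kernel of the surjection $\bigwedge^2\fg\to\fg$ is a direct summand, so by Nakayama's lemma $\phi$ vanishes on it. Thus $\phi=\xi\circ[\ ,\ ]$, where $\xi$ kills $[\nu\fg,\fg]=\nu\fg$.
\end{proof}

\subsection{Every element of $B$ has an invariant lift}

The obstruction to finding an invariant lift is a class in $H^1(G_g(A),C_g)$. We will compare two embeddings of genus $g$ in genus $4g$ to show that this class equals a quarter of itself.

\begin{proposition}\label{prop:lift}
Every $\beta\in B$ is the image under $\partial$ of a $G_g(\OO)$-invariant class.
\end{proposition}

\begin{proof}
If $C_g=0$, this follows from Proposition~\ref{prop:open}. So assume that $\ell=p\ge5$ and $A\neq 0$. Invariant classes restrict to invariant classes, so we may enlarge $g$ and assume that $p\nmid g$.

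Choose $x\in H^2(\Gamma_{4g}(\fn),M)$ with $\partial x=\beta$. Then $\varphi(h)=hx-x$ is a cocycle on $G_{4g}(\OO/\fn)$ with values in $C_{4g}$. The factors of this group away from $p$ are perfect and act trivially on $C_{4g}$, so $\varphi$ vanishes on them. We regard $\varphi$ as a cocycle on $G_{4g}(A)$. Let $\varphi_0\colon G_g(A)\to C_g$ be the corresponding cocycle for the restriction of $x$ to $\Gamma_g(\fn)$. We must show that $\varphi_0$ is a coboundary.

Write $A^{8g}=V\otimes\Z_p^4=V_1\oplus\dots\oplus V_4$, with $V=A^{2g}$. For $h\in\Sp(V)$, let $h_i$ act as $h$ on $V_i$ and trivially on the other summands.

\emph{Step 1: normalizing $x$.} For each factor $W(\F_q)$ of $A$, take the subgroup of $\SL_2(W(\F_q))$ generated by a Weyl element and the matrices $\mathrm{diag}(\zeta,\zeta^{-1})$ with $\zeta\in\mu_{q-1}$. Let $H\subset\SL_2(A)$ be the product of these subgroups. The group
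\[\Omega=(H\wr\Z/g)\wr S_4\subset G_{4g}(A)\]
has order prime to $p$. After changing $x$ by an element of $C_{4g}$, we may assume that $\varphi|_\Omega=0$. Then $\varphi(\omega h\omega^{-1})=\omega\varphi(h)$ for $\omega\in\Omega$.

Let $V'=V_2\oplus V_3\oplus V_4$, and let $\Omega'=(H\wr\Z/g)\wr S_3\subset\Omega$ act on it. After extension of scalars, $V'$ is a sum of representations $V'^\sigma$ indexed by the homomorphisms $\sigma\colon A\to\overline\Q_p$. Each is irreducible and self-dual. They are pairwise non-isomorphic, because the characters $\zeta^{\pm p^i}$ of $\mu_{p^f-1}$, for $0\le i<f$, are distinct. Since $\Omega'$ has order prime to $p$, the symplectic form gives an isomorphism of coinvariants
\begin{equation}\label{eq:coinv}
(V'\otimes_{\Z_p}V')_{\Omega'}\cong A.
\end{equation}
In particular $(\Sym^2_AV')_{\Omega'}=0$.

\emph{Step 2: the class $\varphi(h_1)$ involves only $V_1$.} Since $\Omega'$ commutes with $h_1$, the class $\varphi(h_1)$ is represented by an $\Omega'$-invariant alternating form on the reduction modulo $\nu$ of
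\[\Sym^2(A^{8g})=\Sym^2V_1\ \oplus\ (V_1\otimes_AV')\ \oplus\ \Sym^2V'.\]
The three summands are orthogonal for such a form, because $-1_{V'}\in\Omega'$ and $(\Sym^2V')_{\Omega'}=0$. By \eqref{eq:coinv}, on the middle summand the form is
\[(a\otimes y,\ b\otimes z)\longmapsto\xi(\form yz\,ab)\]
for a unique $\xi\in\Hom((\Sym^2V_1)/\nu,M)$. Extend $\xi$ by zero to the other two summands. By \eqref{eq:bracket}, the displayed form is the restriction of $\xi\circ[\ ,\ ]$, up to a fixed unit. Every $\Omega'$-invariant form that factors through the bracket arises from such a $\xi$.

Hence $\varphi(h_1)$ has a unique $\Omega'$-invariant representative that vanishes on the middle summand. Write it as $\psi(h)\oplus0\oplus\psi'(h)$. By uniqueness, $\psi$ and $\psi'$ are cocycles. The group $\Sp(V_1)$ is perfect and acts trivially on $\Sym^2V'$, so $\psi'=0$. The class of $\psi(h)$ in $C_g$ is $\varphi_0(h)$.

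\emph{Step 3: rescaling.} Conjugating by $S_4$, we find that $\varphi(h_i)$ is represented by $\mathrm{pr}_i^*\psi(h)$, where $\mathrm{pr}_i$ is the projection to $\Sym^2V_i$. This form is fixed by $h_j$ for $j\ne i$. Therefore $\varphi(h\otimes1)$ is represented by $\sum_i\mathrm{pr}_i^*\psi(h)$.

Let $r\in\mathrm O_4(\Z_p)$ be the reflection that exchanges $(1,0,0,0)$ and $e=(\frac12,\frac12,\frac12,\frac12)$. It acts symplectically on $V\otimes\Z_p^4$ and commutes with every $h\otimes1$. So the cocycles $h\mapsto\varphi(h\otimes1)$ and $h\mapsto r\varphi(h\otimes1)$ on $\Sp(V)$ are cohomologous.

Apply to both the $\Sp(V)$-equivariant map $C_{4g}\to C_g$ that restricts forms to $\Sym^2V_1$. The first cocycle gives $\varphi_0$. The second gives the restriction of $\sum_i\mathrm{pr}_i^*\psi(h)$ to $\Sym^2(V\otimes e)$. There $\mathrm{pr}_i$ is multiplication by $e_i^2$, so the result is $(\sum e_i^4)\varphi_0=\frac14\varphi_0$. Thus $\frac34\varphi_0$ is a coboundary, and $\frac34$ is a unit in $\Z_p$.
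\end{proof}

\section{The Brauer group of the compactification}\label{sec:comp}

\begin{theorem}\label{thm:general}
Let $g\ge g_0$, let $\Gamma_g(\fn)$ be neat, and let $\ell$ be admissible. There is an exact sequence
\[0\too\lp{H_2(G_\infty(\OO),\Z)}^\vee\too\lp{\Br(X_g(\fn))}\xrightarrow{\ \partial\ }B\too0.\]
\end{theorem}

\begin{proof}
Classes coming from $G_g(\OO)$ are invariant, hence unramified by Proposition~\ref{prop:invariant}. By Propositions~\ref{prop:open} and~\ref{prop:congruence}, they are the only unramified classes in $\ker\partial$. By Propositions~\ref{prop:invariant} and~\ref{prop:lift}, the unramified classes map onto $B$.

As $C_g$ and $B$ are finite, $H^2(\Gamma,M)$ and $H^2(G_g(\OO),M)$ have the same maximal divisible subgroup. Dividing by it gives the result, by \eqref{eq:kummer} and Fact~\ref{fact:stab}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mainF}]
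The argument applies for all $g\ge g_0$. As $\ell$ is odd, Fact~\ref{fact:KSp} identifies the first term in Theorem~\ref{thm:general} with $\lp{K_2(\OO)}^\vee$, and identifies $H^3(G_\infty(\OO),M)$ with $\lp{K_3(\OO)}^\vee$.

We check that $\bigoplus D_\fq$ maps onto the latter group. By neatness, $\fn$ has a prime divisor $\fq$. If $\fq\nmid\ell$, then $D_\fq=H^3(G_\infty(\OO/\fq),M)$ already maps onto it, by the injectivity in Fact~\ref{fact:K}\eqref{K1}. If $\fq\mid\ell$, then $\fq$ is unramified and $\ell\ge5$, so $H^0(F,M(2))=0$ and the target vanishes.

This gives the exact sequence. For $\fq^k\|\fn$ with residue field $\F_q$, the order of $D_\fq$ is the $\ell$-part of $q^{3k-2}(q^2-1)=|\SL_2(\OO/\fq^k)|$. The formula for the order now follows from Fact~\ref{fact:K}\eqref{K2}.
\end{proof}

\begin{lemma}\label{lem:two}
Let $F=\Q$ and $\ell=2$. The image of $H^3(G_\infty(\F_p),M)$ in $H^3(G_\infty(\Z),M)$ is the same cyclic group of order $8$ for every odd prime $p$.
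\end{lemma}

\begin{proof}
Since $H_3(G_\infty(\Z),\Z)$ is finite, the target is the torsion subgroup of $H^4(G_\infty(\Z),\Z_2)$. By Fact~\ref{fact:finite}, the image is generated by $c_2$ of the standard representation over $\overline\F_p$. Chern classes are compatible with specialization \cite{Gro}. So this class is, up to a unit, $c_2$ of the standard representation over $\C$, and the image does not depend on $p$.

Take $p=3$. By \cite{BK}, after $2$-completion $BG_\infty(\Z[\frac12])^+$ is the homotopy fibre product of $BG_\infty(\F_3)^+$ and $BG_\infty(\mathbb R)$ over $BG_\infty(\C)$, where the last two groups have their usual topology. As $\pi_3BG_\infty(\C)=0$, the group $\KSp_3(\Z[\frac12])$ maps onto $\KSp_3(\F_3)=H_3(G_\infty(\F_3),\Z)=\Z/8$. By \cite[Section 3.1]{CDH}, the map $\KSp_3(\Z)\to\KSp_3(\Z[\frac12])$ is a $2$-local isomorphism. Hence $H_3(G_\infty(\Z),\Z)$ maps onto $\Z/8$, and the lemma follows by duality.
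\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Since $H_2(G_\infty(\Z),\Z)=\Z$, Theorem~\ref{thm:general} gives $\lp{\Br(X_g(N))}\cong B$ for every admissible $\ell$. For $p^k\|N$, the group $D_p$ is the $\ell$-part of $\Z/s(p^k)$.

Every $\ell\ge5$ is admissible, and for these $H^3(G_\infty(\Z),M)=0$. This proves \eqref{main2}. If $N$ is prime to $6$, then $2$ and $3$ are admissible too. For $\ell=3$, each $D_p$ maps onto $H^3(G_\infty(\Z),M)\cong\Z/3$, by the proof of Theorem~\ref{mainF}. For $\ell=2$, each $D_p$ maps onto the same $\Z/8$, by Lemma~\ref{lem:two}. Choosing generators of the $D_p$ with a common image gives \eqref{main1}.
\end{proof}

\section{$X_g(N)$ over other fields}\label{sec:other}

Let $\mathscr X$ be a smooth projective toroidal compactification over $\Z[\zeta_N,1/N]$, as in \cite{FC}. Its Brauer groups over $\overline\Q$ and over $\C$ agree.

\begin{proposition}\label{prop:galois}
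Let $g\ge5$ and let $\ell$ be admissible for $N$. Then $\Gal(\overline\Q/\Q(\zeta_N))$ acts on $\lp{\Br(\mathscr X_{\overline\Q})}$ through the cyclotomic character.
\end{proposition}

\begin{proof}
The tower of level structures is a $\GSp_{2g}(\widehat\Z)$-torsor over the moduli stack $\mathscr A_{g,\Q}$. The sequence \eqref{eq:one} comes from the Hochschild--Serre spectral sequence of a geometric component of this torsor. So $d$ is equivariant for $\pi_1(\mathscr A_{g,\Q})$, which acts on $H^3(\widehat G_g,M)$ through conjugation by $\GSp_{2g}(\widehat\Z)$.

This conjugation fixes each $D_p$. For $p\ne\ell$, the group $D_p$ is generated by a Chern class of the standard representation. For $p=\ell$, its elements are multiples of the conjugation invariant cocycle $c$. Restoring the Tate twist, $\partial$ is a Galois equivariant isomorphism from $\lp{\Br(\mathscr X_{\overline\Q})}(-1)$ to the trivial module $B$.
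\end{proof}

\begin{proof}[Proof of Corollary~\ref{maincor}]
The group $\Br(\mathscr X_\C)$ is finite, so $H^2(\mathscr X_\C,\Q)$ is spanned by divisor classes, and $H^2(\mathscr X_\C,\mathscr O)=0$. By Theorem~\ref{main}, Proposition~\ref{prop:galois} and the Kummer sequence, the Galois module $H^2(\mathscr X_{\overline\Q},\F_\ell)$ has a trivial quotient of dimension one.

Let $k$ be the residue field of $\Z[\zeta_p]$ at a prime over $\ell$. This prime is unramified, and $2\le\ell-2$. By the integral comparison theorem \cite{FM,Bre}, the group $H^2_{\mathrm{dR}}(\mathscr X_k)$ with its Hodge filtration is the Fontaine--Laffaille module attached to $H^2(\mathscr X_{\overline\Q},\F_\ell)$. The Fontaine--Laffaille functor is exact and fully faithful in this range, and its image is stable under subquotients \cite{FL}. The trivial representation corresponds to a module whose filtration jumps in degree zero. So $\mathrm{gr}^0H^2_{\mathrm{dR}}(\mathscr X_k)\ne0$, and this group is a subspace of $H^2(\mathscr X_k,\mathscr O)$.
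\end{proof}

\end{document}
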